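\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bG}{\bar{G}}
\newcommand{\bT}{\bar{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\LL}{{\rm L}}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Fixed-point-free involutions in $E_8(q)$]{Fixed-point-free involutions in $E_8(q)$ and the classification of the $2$-elusive exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive permutation group of degree divisible by a prime $r$ is $r$-elusive if all of its elements of order $r$ have fixed points. Burness and Korhonen determined the almost simple primitive groups of exceptional Lie type with a $2$-elusive socle, apart from a list of cases with socle $E_8(q)$ where the point stabilizer belongs to the unclassified collection $\mathcal{S}$ of almost simple maximal subgroups. We prove that none of these cases is $2$-elusive, which completes the classification. For the actions of $E_8(q)$ with stabilizer in $\mathcal{S}$ we also decide $r$-elusivity for every odd prime $r$, assuming $r \ne 3,5$ when $q$ is even.
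\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G \leqs \Sym(\Omega)$ be a finite transitive permutation group of degree at least $2$. Jordan observed that $G$ contains a \emph{derangement}, meaning an element that moves every point, and Fein, Kantor and Schacher \cite{FKS} proved that one can be found of prime power order. Prime order cannot always be achieved. Following \cite{BGW}, if $r$ is a prime dividing $|\Omega|$, then $G$ is called \emph{$r$-elusive} when it has no derangement of order $r$.

For primitive groups, Burness, Giudici and Wilson \cite{BGW} essentially reduced the study of this property to almost simple groups, and they treated alternating and sporadic socles. Classical socles were handled by Burness and Giudici \cite{BG,BG2}. For exceptional groups of Lie type and $r=2$, the problem was almost solved by Burness and Korhonen \cite{BK}. Our main aim is to settle the cases they left open.

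Let $G$ be an almost simple primitive group whose socle $T$ is an exceptional group of Lie type over $\F_q$ in characteristic $p$. Let $H$ be a point stabilizer and put $H_0 = H \cap T$. As in \cite[Definition 1]{BK}, let $\mathcal{C}$ consist of the core-free maximal subgroups that come from positive-dimensional subgroups of the ambient algebraic group, those of the same type as $G$, the exotic local subgroups and the Borovik subgroup. The other core-free maximal subgroups form the collection $\mathcal{S}$, and they are almost simple \cite{Bor,LS90}.

For $T = E_8(q)$ the members of $\mathcal{S}$ are not known, and applications still work with a list of candidates (see \cite{BFL} for a recent example). By \cite[Theorem 3(iii)]{BK}, if $H \in \mathcal{S}$ has socle $S$ and $T = E_8(q)$ is $2$-elusive, then $p$ is odd and one of the following holds:
\begin{itemize}
\item[(A)] $S = \LL_2(p^e)$ with $7 \leqs p^e \leqs 2621$;
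\item[(B)] $H_0 = \Sym_6$, ${\rm PGL}_2(9)$ or $\Alt_6.2^2$, with $p \ne 5$;
\item[(C)] $(H_0,p) = ({\rm PGL}_2(7),3)$, $({\rm PGL}_2(11),5)$, $({\rm PGL}_2(13),7)$ or $(\LL_3(3).2,13)$.
\end{itemize}
We eliminate all of these.

\begin{theorem}\label{t:1}
Let $G$ be an almost simple primitive group with socle $T = E_8(q)$ and point stabilizer $H \in \mathcal{S}$. Then $T$ contains a fixed-point-free involution.
\end{theorem}

Together with parts (i) and (ii) of \cite[Theorem 3]{BK}, this gives a classification with no undetermined cases.

\begin{theorem}\label{t:2}
Let $G$ be an almost simple primitive group of even degree with point stabilizer $H$, whose socle $T$ is an exceptional group of Lie type. Then $T$ is $2$-elusive if and only if
\begin{itemize}
\item[{\rm (i)}] $H \in \mathcal{C}$ and $(T,H_0)$ is not in \cite[Table A]{BK}; or
\item[{\rm (ii)}] $H \in \mathcal{S}$ and $(T,H_0)$ is in \cite[Table B]{BK}.
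\end{itemize}
\end{theorem}

The unknown collection $\mathcal{S}$ is equally an obstacle for odd primes. Our next result extends Theorem \ref{t:1} to them.

\begin{theorem}\label{t:3}
Let $G \leqs \Sym(\Omega)$ be an almost simple primitive group with socle $T = E_8(q)$ and point stabilizer $H \in \mathcal{S}$. Let $r$ be a prime divisor of $|\Omega|$, with $r \ne 3,5$ if $q$ is even. Then $T$ is $r$-elusive if and only if $r$ divides $|H_0|$, $r \ne p$, and the order $d$ of $q$ modulo $r$ satisfies
\begin{equation}\label{e:d}
d \in \{7,9,14,15,18,20,24,30\} \quad \mbox{or} \quad (r,d) \in \{(11,5),(11,10)\}.
\end{equation}
\end{theorem}

\begin{remk}
Let us comment on the scope of these results.
\begin{itemize}
\item[(a)] With Theorem \ref{t:2}, the description in \cite[Section 1]{BK} of all finite primitive groups with a $2$-elusive socle has no undetermined cases.
\item[(b)] Condition \eqref{e:d} says that $T$ has only one class of subgroups of order $r$. Some restriction for even $q$ is needed in Theorem \ref{t:3}, because the action of $E_8(2)$ on the cosets of ${\rm PGSp}_4(5)$ is $5$-elusive (Example \ref{ex:5}).
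\item[(c)] We do not settle the cases $(p,r) = (2,3), (2,5)$, and we do not consider odd primes when $H \in \mathcal{C}$. We rely on the results of \cite{BK} and on published tables, but no further machine computation is used.
\end{itemize}
\end{remk}

Section \ref{s:prel} collects preliminary results. Cases (A), (B) and (C) are treated in Sections \ref{s:A}, \ref{s:B} and \ref{s:C}, and Theorem \ref{t:3} is proved in Section \ref{s:odd}.

The three cases survived the analysis of feasible characters in \cite{BK}, and each needs its own method. In (A) we place $S$ in a connected subgroup of type $A_1$. The existence of such overgroups is predicted by a conjecture of Seitz and Testerman \cite{ST}; see \cite{ST,LS98} for large $p$ or $p^e$, and \cite{CrPSL} for the smaller exceptional groups. Our argument uses Kempf's instability theory \cite{Kempf} and the Drinfeld curve. In (B) the difficulty is that the Borovik subgroup contains a copy of $\Sym_6$ meeting both classes of involutions. We show that every relevant $\Sym_6$ has a nontrivial centralizer, by relating it to a real point of the Mukai--Umemura threefold \cite{MU,Hit}. In (C) we use Scott's inequality, a version of it for wildly ramified covers, and Brauer characters.

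\section{Preliminaries}\label{s:prel}

\subsection{Notation and setup}

From now on $K = \bar{\F}_p$, $\bG = E_8(K)$ and $T = \bG_{\sigma} = E_8(q)$. The adjoint module $V$ has dimension $248$ and is self-dual. We write $\chi$ for its Brauer character, and $c(Y) = \dim C_V(Y)$ for an element or subgroup $Y$. The \emph{type} of a semisimple element is the type of its centralizer, which is connected. A subgroup of a reductive group is \emph{irreducible} if it lies in no proper parabolic subgroup. By the Borel--Tits theorem, an irreducible subgroup of $\bG$ normalizes no nontrivial unipotent subgroup, and so its centralizer is finite.

\subsection{Elements of small order}

Table \ref{tab:1} lists the semisimple elements of order at most $5$; see \cite{CG} and \cite[Chapter 2]{CrMed}. An element of order $5$ is \emph{rational} if it is conjugate to all of its nontrivial powers.

\begin{table}[ht]
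{\small
\[
\begin{array}{ll} \hline
\mbox{Order} & \mbox{Type, followed by $(c(g),\chi(g))$ or $(c(g))$} \\ \hline
2 & A_1E_7\,(136,24),\; D_8\,(120,-8) \\
3 & A_8\,(80,-4),\; A_2E_6\,(86,5),\; D_7T_1\,(92,14),\; E_7T_1\,(134,77) \\
4, \mbox{ square } A_1E_7 & A_1A_7\,(66,-4),\; A_1D_6T_1\,(70,4),\; A_1E_6T_1\,(82,28),\; E_7T_1\,(134,132) \\
4, \mbox{ square } D_8 & A_3D_5\,(60,0),\; A_7T_1\,(64,8),\; D_7T_1\,(92,64) \\
5, \mbox{ rational} & A_4^2\,(48,-2),\; D_6T_2\,(68,23) \\
5, \mbox{ other} & A_1A_6T_1\,(52),\; A_2D_5T_1\,(54),\; A_7T_1\,(64), \\
 & A_1E_6T_1\,(82),\; D_7T_1\,(92),\; E_7T_1\,(134) \\ \hline
\end{array}
\]}
\caption{Semisimple elements $g \in \bG$ of small order}\label{tab:1}
\end{table}

\begin{lem}\label{l:dim}
If $g \in \bG$ has order $m$, then $c(g) \geqs 240/m$. If $g$ is unipotent, then $c(g) \geqs 248/m$.
\end{lem}

\begin{proof}
For semisimple $g$ this is Reeder's inequality \cite{Ree}, which depends only on the root datum. In general, let $g = g_sg_u$ be the Jordan decomposition. Counting Jordan blocks on $C_V(g_s)$ gives $c(g) \geqs c(g_s)/|g_u|$.
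\end{proof}

\begin{lem}\label{l:d4}
Let $p$ be odd. A product of two involutions of type $A_1E_7$ is not a semisimple element of type $A_8$, $A_1A_7$, $A_4^2$ or $A_1A_6T_1$.
\end{lem}

\begin{proof}
Such a product has the form $\vartheta(h)h^{-1}$, where $\vartheta$ is conjugation by the first involution. If it is semisimple, then it lies in a maximal $\vartheta$-split torus \cite[Theorem 7.5]{Rich}. For this involution, the centralizer of such a torus is a Levi subgroup $D_4T_4$ (see \cite{Spr}). None of the four listed root systems contains $D_4$.
\end{proof}

\subsection{Subgroup structure}

Let $H \in \mathcal{S}$ have socle $S$. The group generated by $T$ and the standard $p$-power Frobenius map acts on $\bG$ and maps onto ${\rm Aut}(T)$. Let $\hat{H}$ be the preimage of $H$, so $\sigma \in \hat{H}$. Since $H \notin \mathcal{C}$, we have the following (see \cite{LS90,LS04} and \cite[Section 2.7]{BK}):
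\begin{equation}\label{e:prim}
\mbox{no proper closed subgroup of $\bG$ of positive dimension is $\hat{H}$-invariant.}
\end{equation}

\begin{lem}\label{l:basic}
If $H \in \mathcal{S}$ has socle $S$, then $c(S)=0$, $S$ is irreducible and $C_{\bG}(S)=1$.
\end{lem}

\begin{proof}
The first claim follows from \cite[Proposition 4.5]{CrPSL}, and it shows that $C = C_{\bG}(S)$ is finite. By \eqref{e:prim} and \cite[Proposition 2.2]{LMS}, $S$ is $\bG$-completely reducible. It centralizes no nontrivial torus, so it is irreducible.

Since $H = N_G(S)$ is almost simple, $C_{\sigma}=1$. A finite group with a fixed-point-free automorphism is solvable \cite{Row}. So if $C \ne 1$, then $C$ has a characteristic elementary abelian $\ell$-subgroup $E \ne 1$, and $\ell \ne p$ by irreducibility. For a semisimple automorphism of order $\ell$ of a connected reductive group, the fixed point group is reductive and its component group is an $\ell$-group. By induction, the component group of $C_{\bG}(E)$ is an $\ell$-group. Thus $S \leqs C_{\bG}(E)^{\circ}$, contrary to \eqref{e:prim}.
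\end{proof}

\subsection{Fixed spaces}

As $V$ is self-dual, Scott's theorem \cite{Scott} gives
\begin{equation}\label{e:scott}
c(x)+c(y)+c(xy) \leqs 248 \quad \mbox{whenever } c(\la x,y \ra)=0.
\end{equation}
We also need the following analogue.

\begin{lem}\label{l:gos}
Let $S = \LL_2(s) < \bG$, where $s \geqs 5$ is odd and prime to $p$, and assume $c(S)=0$. Let $U<S$ have order $s$, and let $a,b \in S$ have orders $(s-1)/2$ and $(s+1)/2$. Then
\[
c(a)+c(b) \leqs 2n, \quad \mbox{where } n = \frac{2(248-c(U))}{s-1} \mbox{ is an integer.}
\]
\end{lem}

\begin{proof}
We may assume $B = N_S(U) = U\la a \ra$. Since $\la a \ra$ permutes the nontrivial characters of $U$ freely, $[V,U]$ is a free $K\la a \ra$-module of rank $n$. So $c(B) = c(a)-n$.

The quotient of the projective line over $\bar{\F}_s$ by $S$ is a projective line with two branch points. One has tame inertia group $\la b \ra$. At the other, the ramification groups are $G_0=B$, $G_1=U$ and $G_2=1$, so the Swan conductor of $V$ is $n$. Consider the local system defined by $V$ away from the branch points, and take its direct image on the quotient line. By the Grothendieck--Ogg--Shafarevich formula \cite{Ray}, its Euler characteristic is $c(b)+c(B)-n$. Its $H^0$ and $H^2$ are the invariants and coinvariants of $S$ on $V$, and both vanish. Hence $c(b)+c(B) \leqs n$.
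\end{proof}

\section{The subgroups with socle $\LL_2(p^e)$}\label{s:A}

Throughout this section $p$ is odd and $s = p^e \geqs 5$. Our goal is the following.

\begin{prop}\label{p:A}
No subgroup in $\mathcal{S}$ has socle $\LL_2(s)$ with $s \geqs 7$.
\end{prop}

Put $X = {\rm SL}_2(K)$ and $\Gamma = {\rm SL}_2(s)$, and let $F$ be the $p$-power Frobenius map of $X$. Write $u_a = \left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $h_{\lambda} = {\rm diag}(\lambda,\lambda^{-1})$. Fix a homomorphism $\rho : \Gamma \to \bG$ with irreducible image, and set $u(a) = \rho(u_a)$ and $h(\lambda) = \rho(h_{\lambda})$.

\subsection{An optimal cocharacter}

We work with rational cocharacters $\mu$ of $\bG$ and write $t^{\mu}$ for $\mu(t)$. The Weyl-invariant inner product gives a conjugation-invariant norm, and we use it to identify rational characters and cocharacters of a maximal torus. Let $P_{\mu}$ be the parabolic subgroup whose roots satisfy $\la \beta,\mu \ra \geqs 0$, and let $R_{\mu}$ be its unipotent radical. The $P_{\mu}$-conjugates of $\mu$ are said to be \emph{equivalent} to $\mu$.

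There are unique $N_j \in {\rm End}(V)$, with $N_0=1$, such that
\[
\Ad u(a) = \sum_{j=0}^{s-1} a^jN_j \quad \mbox{for all } a \in \F_s.
\]
Call $\mu$ \emph{admissible} if, for each $j$, all $\mu$-weights occurring in $N_j$ are at least $j$. In that case, let $\bar{N}_j$ be the component of $N_j$ of weight $j$. The next lemma follows the pattern of \cite{Kempf}.

\begin{lem}\label{l:opt}
There is an admissible $\mu \ne 0$ of least norm, unique up to equivalence. It can be chosen in a maximal torus $\bT$ containing every $h(\lambda)$. If $\zeta$ is a rational cocharacter commuting with $\mu$, and all $\zeta$-weights of all the $\bar{N}_j$ are non-negative, then $(\mu,\zeta) \geqs 0$.
\end{lem}

\begin{proof}
The group $u(\F_s)$ is nontrivial and lies in the unipotent radical of a Borel subgroup. So admissible cocharacters exist and are nonzero. In a given maximal torus, admissibility is a finite system of rational linear inequalities, and only finitely many systems occur up to conjugacy. Hence the least norm is attained.

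Admissibility is preserved by equivalence, and any two equivalence classes have representatives in a common maximal torus. Taking the midpoint proves uniqueness. Conjugation by $h(\lambda)$ multiplies $N_j$ by $\lambda^{2j}$, so it preserves the optimal class. Thus the cyclic $p'$-group $h(\F_s^{\times})$ lies in $P_{\mu}$, and so in a maximal torus of $P_{\mu}$. Finally, $\mu+\epsilon\zeta$ is admissible for small rational $\epsilon>0$, which gives the last claim.
\end{proof}

Fix such $\mu$ and $\bT$. Order the roots of $R_{\mu}$ by increasing $\la \beta,\mu \ra$, and use the coordinates $g = \prod x_{\beta}(g_{\beta})$ on $R_{\mu}$. A morphism $g$ from an affine space to $R_{\mu}$ is \emph{bounded} if each $g_{\beta}$ has total degree at most $\la \beta,\mu \ra$. Let $\bar{g}$ be obtained by keeping only the terms of degree exactly $\la \beta,\mu \ra$. By the commutator relations, the bounded morphisms form a group and $g \mapsto \bar{g}$ is a homomorphism. As $\Ad$ is a closed embedding, each coordinate on $R_\mu$ is a $\mu$-homogeneous polynomial in the matrix entries of $\Ad$. So admissibility implies that $u$ is the restriction to $\F_s$ of a bounded morphism.

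\begin{lem}\label{l:f}
There is a bounded morphism $f : \mathbb{A}^1 \to R_{\mu}$ such that
\[
f(t+a) = u(a)f(t) \quad \mbox{and} \quad f(\lambda^2t) = h(\lambda)f(t)h(\lambda)^{-1}
\]
for all $a \in \F_s$ and $\lambda \in \F_s^{\times}$.
\end{lem}

\begin{proof}
We start from $f=1$ and work down the central series of $R_{\mu}$ given by the ordering of the roots. Suppose $f$ is bounded and satisfies the second identity, and suppose the coordinates of $f(t+a)^{-1}u(a)f(t)$ that precede $\beta$ vanish. Let $z(a,t)$ be the $\beta$-coordinate. Then
\[
z(a+b,t) = z(a,t+b)+z(b,t).
\]
Under translations, $K[t] = \bigoplus_i (t^s-t)^iK[t]_{<s}$ is a free module for the additive group of $\F_s$. Hence $z(a,t) = g(t+a)-g(t)$ for some $g \in K[t]$, which we choose of least degree $m$.

If $m>0$, then $s \nmid m$, since otherwise we could subtract a multiple of $(t^s-t)^{m/s}$. Let $p^i<s$ be the $p$-part of $m$. The monomial $a^{p^i}t^{m-p^i}$ occurs in $g(t+a)-g(t)$ and survives reduction modulo $a^s-a$. But the reduction of $z$ has total degree at most $\la \beta,\mu \ra$, so $m \leqs \la \beta,\mu \ra$. By averaging over $\F_s^{\times}$ we may also assume $g(\lambda^2t) = \beta(h(\lambda))g(t)$. Replacing $f$ by $f(t)x_{\beta}(g(t))$ now makes the $\beta$-coordinate vanish.
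\end{proof}

If a polynomial of total degree at most $j$ is divisible by $a^s-a$, then its part of degree $j$ is divisible by $a^s$. Therefore, over the ring $\Lambda = K[a]/(a^s)$ we have $\bar{f}(t+a) = \bar{u}(a)\bar{f}(t)$. Setting $t=0$ gives $\bar{u}(a) = \bar{f}(a)$, and so
\begin{equation}\label{e:bar}
\bar{f}(t+a) = \bar{f}(a)\bar{f}(t), \qquad \Ad \bar{f}(a) = \sum_{j=0}^{s-1} a^j\bar{N}_j \qquad \mbox{over } \Lambda.
\end{equation}

\begin{lem}\label{l:norm}
Let $\eta$ be a rational cocharacter of $\bT$ such that $\la \beta,\eta \ra \in \mathbb{Z}$ whenever $\bar{f}_{\beta} \ne 0$. Then $|\mu-s\eta| \geqs |\mu|$.
\end{lem}

\begin{proof}
Let $L$ be the reductive group generated by $\bT$ and the root subgroups for the roots on which both $\mu$ and $\eta$ are integral. Then $\bar{f}(1) \in L$ and $\bar{f}(t) = t^{\mu}\bar{f}(1)t^{-\mu}$. Put $\mu' = \mu-s\eta$. By the Bruhat decomposition of $L$,
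\[
\bar{f}(1) = b_1nb_2 \quad \mbox{with } b_1 \in L \cap P_{-\mu},\; n \in N_L(\bT),\; b_2 \in L \cap P_{\mu'}.
\]
Set $\zeta = {}^n\mu'-\mu$. We compute in the adjoint quotient of $L$, where $\mu$, $\eta$ and $\zeta$ are genuine cocharacters.

The element $b_1(t) = t^{\mu}b_1t^{-\mu}$ is polynomial in $t^{-1}$, and its value $b$ at $t = \infty$ centralizes $\mu$. The element $b_2(t) = t^{\mu'}b_2t^{-\mu'}$ is polynomial in $t$. We have
\[
\bar{f}(t)\,t^{s\eta} = b_1(t)\,t^{-\zeta}\,n\,b_2(t).
\]
Since $(t+a)^s = t^s$ over $\Lambda$, it follows from \eqref{e:bar} that
\[
t^{\zeta}\,y(t)\,t^{-\zeta} = n\,b_2(t+a)b_2(t)^{-1}n^{-1}, \quad \mbox{where } y(t) = (1+a/t)^{\zeta}\,b_1(t+a)^{-1}\bar{f}(a)\,b_1(t).
\]
In a faithful representation, $y(t)$ has entries in $\Lambda[t^{-1}]$, while $t^{\zeta}y(t)t^{-\zeta}$ has entries in $\Lambda[t]$. So the entries of $y(t)$ of negative $\zeta$-weight vanish.

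Setting $t = \infty$ gives $b^{-1}\bar{f}(a)b \in P_{\zeta}(\Lambda)$. By \eqref{e:bar}, all weights of the $\bar{N}_j$ for ${}^b\zeta$ are non-negative. Lemma \ref{l:opt} gives $(\mu,\zeta) = (\mu,{}^b\zeta) \geqs 0$, and therefore $|\mu'| = |\mu+\zeta| \geqs |\mu|$.
\end{proof}

\subsection{Extension to the algebraic group}

\begin{prop}\label{p:ext}
The map $\rho$ extends to a homomorphism of algebraic groups $X \to \bG$.
\end{prop}

\begin{proof}
\emph{Step 1. An equivariant map on the Drinfeld curve.}
Let $D = x^sy-xy^s$, and let $C$ be the affine curve $D=1$. The group $\Gamma$ acts freely on $C$, and the quotient is the affine line with coordinate $J = x^{s^2}y-xy^{s^2}$ (see \cite[Chapter 2]{Bon}). Every principal $\bG$-bundle on the affine line is trivial \cite{RR}. So there is a morphism $\Theta : C \to \bG$ with $\Theta \circ \gamma = \rho(\gamma)\Theta$ for all $\gamma \in \Gamma$. We are free to multiply $\Theta$ on the right by elements of $\bG(K[J])$.

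Let $\mathcal{K} = K((1/x))$ be the completion of $K(C)$ at the point at infinity in the direction $(1:0)$, and put $t=x/y$. Then
\[
|x|>1, \quad |y| = |x|^{-s}, \quad |t| = |x|^{s+1}, \quad |J| = |x|^{s(s-1)}.
\]
The stabilizer of this point is the upper triangular group $B<\Gamma$, and $\mathcal{K}^B = K((1/J))$. Let $\mathcal{O}$ be the valuation ring of an algebraic closure of $\mathcal{K}$, and fix compatible roots of $x$ and $t$ in that field.

Choose a cocharacter $\theta$ of $\bT$ with $\theta(\lambda) = h(\lambda)$ for all $\lambda \in \F_s^{\times}$. By Lemma \ref{l:f}, $f(t)y^{-\theta}$ transforms under $B$ in the same way as $\Theta$, so $\Theta \in f(t)y^{-\theta}\bG(\mathcal{K}^B)$. Put $\omega = (s+1)\mu-s\theta$. The group $\bG(\mathcal{K}^B) \cap x^{\omega}\bG(\mathcal{O})x^{-\omega}$ contains the Iwahori subgroup $I$ of some alcove in the apartment of $\bT$. The Birkhoff decomposition states that
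\[
\bG(\mathcal{K}^B) = \bigcup_{\kappa} I\,J^{\kappa}\,\bG(K[J]),
\]
where $\kappa$ runs over the cocharacters of $\bT$. So we may assume $\Theta \in f(t)y^{-\theta}IJ^{\kappa}$. As $f$ is bounded, $t^{-\mu}f(t)t^{\mu} \in \bG(\mathcal{O})$. Hence
\begin{equation}\label{e:nu}
t^{-\mu}\Theta \in \bG(\mathcal{O})\,x^{\nu}, \quad \mbox{where } \nu = s(s-1)\kappa-\omega.
\end{equation}
Now $\nu = (s-1)(\mu-s\eta)$ with $\eta = (2\mu-\theta)/(s-1)-\kappa$. If $\bar{f}_{\beta} \ne 0$, then the second identity in Lemma \ref{l:f} gives $2\la \beta,\mu \ra \equiv \la \beta,\theta \ra \pmod{s-1}$. So Lemma \ref{l:norm} applies, and $|\nu| \geqs (s-1)|\mu|$.

\smallskip
\emph{Step 2. An invariant binary form.}
Let $\psi$ be a character of $\bT$ that is a negative multiple of $\nu$. Let $M$ be the irreducible $\bG$-module with extremal weight $\psi$, let $m \ne 0$ be a vector of weight $\psi$, and put $\delta = |\psi||\mu|$. All $\mu$-weights on $M$ are at most $\delta$. The map $v = \Theta m : C \to M$ is nonzero and $\Gamma$-equivariant. Since $\la \psi,\nu \ra \leqs -(s-1)\delta$, it follows from \eqref{e:nu} that the component $v_j$ of $\mu$-weight $j$ satisfies
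\begin{equation}\label{e:vj}
|v_j| \leqs |x|^{(s+1)j-(s-1)\delta}.
\end{equation}

The scalars of order dividing $s+1$ act on $C$, commute with $\Gamma$ and fix our point at infinity. Replacing $v$ by a nonzero eigencomponent, we may assume it is an eigenvector for them. Using $D=1$, we can then write $v$ as the restriction of a homogeneous polynomial
\[
\tilde{v} = \sum_{i,j} x^{k-i}y^i\,m_{ij}
\]
of some degree $k$, not divisible by $D$, where $m_{ij} \in M$ has $\mu$-weight $j$. A homogeneous polynomial vanishing on $C$ is zero, so $\tilde{v}$ is $\Gamma$-equivariant. As $\Gamma$ is transitive on the linear factors of $D$, it follows that $y \nmid \tilde{v}$.

The monomials $x^{k-i}y^i$ have distinct absolute values, so \eqref{e:vj} gives
\[
k-(s+1)i \leqs (s+1)j-(s-1)\delta \quad \mbox{whenever } m_{ij} \ne 0.
\]
Taking $i=0$ and using $j \leqs \delta$, we get $k \leqs 2\delta$. Therefore
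\begin{equation}\label{e:wt}
(s+1)(i+j-k/2) \geqs (s-1)(\delta-k/2) \geqs 0 \quad \mbox{whenever } m_{ij} \ne 0.
\end{equation}

\smallskip
\emph{Step 3. The stabilizer of the form.}
The group $\bG \times X$ acts on the $M$-valued forms of degree $k$. The stabilizer $Y$ of $\tilde{v}$ contains the graph $\Gamma_{\rho}$ of $\rho$, so it is irreducible in $\bG \times X$. By Kempf's theorem \cite[Corollary 3.5]{Kempf}, the stabilizer of a vector with non-closed orbit lies in a proper parabolic subgroup. So the orbit of $\tilde{v}$ is closed.

Let $\xi$ be the rational cocharacter $\lambda \mapsto (\lambda^{\mu},h_{\lambda^{1/2}})$. It has weight $i+j-k/2$ on $x^{k-i}y^im_{ij}$. By \eqref{e:wt}, $\tilde{v}$ has a limit under $\xi$, and this limit lies in the orbit of $\tilde{v}$. This has two consequences. First, $Y$ contains a conjugate of the image of $\xi$. The projection of $Y$ to $X$ is then infinite and contains $\Gamma$, so it equals $X$. Second, the limit is nonzero, so $k = 2\delta$ by \eqref{e:wt}, and $\tilde{v}(1,0)$ has $\mu$-weight $\delta$. By the equality case of the Cauchy--Schwarz inequality, $\tilde{v}(1,0)$ is an extremal vector whose weight is a positive multiple of $\mu$. Thus $Z = Y \cap \bG$ lies in $P_{\mu}$.

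The largest normal unipotent subgroup of $Z$ is normalized by $\rho(\Gamma)$, so it is trivial. Hence $[Z,u(\F_s)] \leqs Z \cap R_{\mu} = 1$. It follows that $Z$ centralizes $\rho(\Gamma)$, so $Z$ is finite. Then $Y^{\circ} \to X$ is an isogeny, and we may identify $Y^{\circ}$ with $X$ so that this map is a power $F^n$. In particular, $Y = Y^{\circ} \times Z$. The projection of $\Gamma_{\rho}$ to $Z$ is central in $Z$, hence trivial because $\Gamma$ is perfect. If $\phi : Y^{\circ} \to \bG$ is the first projection, we conclude that $\phi \circ F^{n(e-1)}$ extends $\rho$.
\end{proof}

\subsection{Invariance under automorphisms}

To use \eqref{e:prim} we need an overgroup that is invariant under $\hat{H}$. For a homomorphism $\phi : X \to \bG$, let $\mu_{\phi}$ be half the cocharacter $\lambda \mapsto \phi(h_{\lambda})$. Call $\phi$ \emph{small} if all weights of $\mu_{\phi}$ on $V$ are less than $s$.

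\begin{lem}\label{l:small}
All small extensions of $\rho$ have the same image.
\end{lem}

\begin{proof}
Let $\phi$ be a small extension and write $\Ad \phi(u_a) = \sum_j a^jM_j$, so $M_j$ has $\mu_{\phi}$-weight $j$. Then $N_j = M_j+M_{j+s-1}+\cdots$ for $0<j<s$, and hence $\mu_{\phi}$ is admissible. After replacing $\mu$ by an equivalent cocharacter, there is $g \in R_{\mu_{\phi}}$ such that $\mu' = {}^g\mu_{\phi}$ and $\mu$ lie in a common maximal torus. Put $\phi' = {}^g\phi$ and $\zeta = \mu-\mu'$.

For $j<s$, the component of $N_j$ of $\mu'$-weight $j$ is ${}^gM_j$. Its $\zeta$-weights are non-negative because $\mu$ is admissible. So $\phi'(u_a) \in P_{\zeta}$ modulo $a^s$. The root coordinates of $\phi'(u_a)$ are monomials of degree $\la \beta,\mu' \ra < s$, so in fact $\phi'(u_a) \in P_{\zeta}$ for all $a \in K$. Thus the upper triangular subgroup of $X$, acting through $\phi'$, stabilizes a line in some $\bG$-module whose weight is a positive multiple of $\zeta$. The weight of this line for $X$ is dominant, which means $(\mu',\zeta) \geqs 0$. Since $|\mu'+\zeta| \leqs |\mu'|$, we get $\zeta=0$.

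So $\mu_{\phi}$ lies in the optimal class. It is the unique member of that class which is central in the Levi subgroup $P_{\mu} \cap {}^{\rho(w)}P_{\mu}$, where $w = \left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $\rho$ determines $\mu_{\phi}$. Finally, $\phi(X)$ is generated by $\rho(\Gamma)$ and the image of $\mu_{\phi}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:A}]
Suppose $H \in \mathcal{S}$ has socle $S = \LL_2(s)$. By Lemma \ref{l:basic} and Proposition \ref{p:ext}, a surjection $\rho : \Gamma \to S$ has an extension $\phi : X \to \bG$. Choose $\phi$ with $|\mu_{\phi}|$ minimal, and put $A = \phi(X)$. Then $A$ is irreducible and $C_{\bG}(A)=1$.

\smallskip
\emph{Case 1. $p \geqs 7$.}
Here $p$ is good for $\bG$. By \cite[Theorem 1]{LS03}, we can write $\phi(x) = \prod_{j \geqs 0} \phi_j(F^jx)$, where the $\phi_j : X \to \bG$ have commuting images and all their weights on $V$ are at most $2p-2$. The cocharacters $\mu_{\phi_j}$ are mutually orthogonal, since $\phi_j(w)$ negates one and fixes the others. If $\phi_j \ne 1$ for some $j \geqs e$, then replacing $F^j$ by $F^{j-e}$ gives an extension of smaller norm. So only indices $j<e$ occur.

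Every surjection $\Gamma \to S$ has the form $x \mapsto \rho(F^i(gxg^{-1}))$ with $g \in {\rm GL}_2(s)$. It has the extension
\[
x \mapsto \prod_{j<e} \phi_j\big(F^{[i+j]}(gxg^{-1})\big),
\]
where $[i+j]$ is the least non-negative residue modulo $e$. This extension is small, because $(p-1)(1+p+\cdots+p^{e-1}) < s$. Let $E$ be generated by the images of all small extensions of all surjections $\Gamma \to S$. Then $E$ is closed, connected, nontrivial and $\hat{H}$-invariant. By Lemma \ref{l:small}, $E \leqs \prod_j \phi_j(X) < \bG$, which contradicts \eqref{e:prim}.

\smallskip
\emph{Case 2. $p = 3$ or $5$.}
We use the lists of maximal connected subgroups in \cite{LS04,CST}. An irreducible $A_1$ in a group of type $A_{2n}$ preserves a nondegenerate symmetric form on the natural module, so it is centralized by an involutory graph automorphism. An irreducible $A_1$ in $G_2$ lies in a subgroup of type $A_1^2$ or $A_2$, since $p<7$, so it is centralized by an involution of $G_2$. As $C_{\bG}(A)=1$, it follows that $A$ lies in no semisimple subgroup $M$ of the following kinds:
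\begin{itemize}
\item[(i)] $M$ has nontrivial center, or has a simple factor $G_2$;
\item[(ii)] every factor of $M$ has type $A_1$ or $A_{2n}$, and some element of $N_{\bG}(M) \setminus M$ normalizes each factor and induces a graph automorphism on each factor $A_{2n}$.
\end{itemize}
For the subsystem subgroups considered below, the element in (ii) is provided by $-1$ in the relevant Weyl group.

This excludes the maximal connected subgroups $D_8$, $A_1E_7$, $A_8$, $A_4^2$, $G_2F_4$ and $A_1A_2$, and also $A_2E_6$ when $p=5$. It excludes $F_4$ when $p=3$, since the reductive maximal connected subgroups of $F_4$ are then $B_4$, $A_1C_3$, $A_2\tilde{A}_2$ and $A_1G_2$. Suppose $p=3$ and $A<A_2E_6$. Then $A \leqs A_2M_1$, where $M_1$ is $A_1A_5$, $A_2^3$, $G_2$, $A_2G_2$, $F_4$ or $C_4$. The first four are excluded by (i) and (ii). The last two are centralized by graph automorphisms of $E_6$, so an element of the outer coset of $A_2E_6.2$ centralizes $A$, which is again impossible.

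The only remaining possibility is that $p=5$ and $A$ is the maximal $A_1$ in the maximal subgroup $B_2$. As a $B_2$-module, $V$ has the character of a sum of Weyl modules with highest weights $3\omega_1+2\omega_2$, $6\omega_2$ and $2\omega_2$ (see \cite[Section 9]{BK}). So the weights of $A$ on $V$ are at most $18$, and a root subgroup of $A$ acts by polynomials of degree at most $18$. Since $s \geqs 25$, every $S$-invariant subspace of $V$ is $A$-invariant. The intersection of the stabilizers of these subspaces is $\hat{H}$-invariant and contains $A$. It is proper because $B_2$ is reducible on $V$. This contradicts \eqref{e:prim}.
\end{proof}

\section{The subgroups with socle $\Alt_6$}\label{s:B}

\begin{prop}\label{p:B}
If $p \geqs 7$ and $H \in \mathcal{S}$ has socle $S = \Alt_6$, then every involution in $H_0$ has type $D_8$.
\end{prop}

\begin{proof}
Let $g_2,g_3,g_3',g_4,g_5$ represent the classes of nontrivial cyclic subgroups of $S$, where the subscript is the order. Averaging $\chi$ over $S$ and using $c(S)=0$, we obtain
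\[
45\chi(g_2)+40(\chi(g_3)+\chi(g_3'))+90\chi(g_4)+180(c(g_5)-48) = 40.
\]
By Table \ref{tab:1}, the left side is at least $400$ if $\chi(g_2)=24$. So $g_2$ has type $D_8$. Then $\chi(g_4) \geqs 0$ and
\begin{equation}\label{e:a6}
40(\chi(g_3)+\chi(g_3'))+90\chi(g_4)+180(c(g_5)-48) = 400.
\end{equation}
In particular $c(g_5) \leqs 52$, so $g_5$ has type $A_4^2$ or $A_1A_6T_1$.

Suppose $\tau \in H_0$ is an involution of type $A_1E_7$. In ${\rm PGL}_2(9)$ the outer involutions form a single class, and two of them in a dihedral subgroup of order $20$ have product of order $5$. So Lemma \ref{l:d4} implies that $\la S,\tau \ra = \Sym_6$. After twisting by an automorphism, we may assume $\tau$ is a transposition. We will show that $\Sym_6$ is centralized by an involution, contrary to Lemma \ref{l:basic}.

For a finite $p'$-group, Larsen's theorem \cite[Theorem A.12]{GR} gives a bijection between the classes of homomorphisms to $E_8(K)$ and to $E_8(\mathbb{C})$. It is compatible with restriction to subgroups and preserves the character of $V$. Applying it to $\Sym_6$ and $\Sym_6 \times 2$, we may work in the compact Lie group $E_8$. We now write $V$ for its real Lie algebra, with an invariant positive definite inner product.

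\smallskip
\emph{Step 1. Character values.}
An involution of type $A_1E_7$ has the form $\alpha^{\vee}(-1)$ for a root $\alpha$, with respect to any maximal torus containing it. It is central in a unique root subgroup ${\rm SU}_2$. Let $K_{ij}$ be this subgroup for the transposition $(ij)$. Two disjoint transpositions lie in a common maximal torus and have product of type $D_8$, so their roots are orthogonal. Thus $[K_{ij},K_{kl}]=1$ for disjoint pairs.

A sum of three orthogonal roots is congruent to a root modulo twice the root lattice, so $(12)(34)(56)$ also has type $A_1E_7$. Every element of order $3$ is a product of two transpositions or of two triple transpositions. By Lemma \ref{l:d4} and \eqref{e:a6}, $\chi(g_3) = \chi(g_3') = 5$ and $c(g_5)=48$. For the natural subgroups we now compute
\[
c(\Alt_5) = 3, \qquad c(\Alt_4) = 22, \qquad c(\Sym_4) = 17+\chi((1234))/4.
\]
Since $\chi((1234)) \in \{0,8,64\}$, it follows that $c(\Sym_4) \leqs 19$.

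\smallskip
\emph{Step 2. The centralizer of $\Sym_5$.}
Let $\mathfrak{k}_{ij}$ be the Lie algebra of $K_{ij}$, and put $\mathfrak{k} = \mathfrak{k}_{12}$. The centralizer of $(12)$ in $\Sym_6$ acts trivially on $\mathfrak{k}$. So for $x \in \mathfrak{k}$ we may define $x_{ij} = gx \in \mathfrak{k}_{ij}$, where $g$ is any permutation taking $\{1,2\}$ to $\{i,j\}$.

For $x,y \in \mathfrak{k}$ we have $(x_{ij},y_{kl})=0$ when the pairs are disjoint. The value of $(x_{ij},y_{ik})$ is the same for all distinct $i,j,k$. Since $c(S)=0$, the sum of the $15$ vectors $y_{ij}$ is zero, and so this value is $-(x,y)/8$. Define $x^{(j)} = -4\sum_{i \ne j} x_{ij}$. Then
\begin{gather*}
(x^{(6)},y_{12}) = (x,y), \qquad (x^{(6)},y_{56}) = -2(x,y), \\
(x^{(6)},y^{(6)}) = 40(x,y), \qquad (x^{(6)},y^{(5)}) = -8(x,y).
\end{gather*}
The vectors $x^{(6)}$ form a $3$-dimensional space $\mathfrak{a}$ fixed by $\Sym_5$. So $\mathfrak{a} = C_V(\Sym_5)$ is a subalgebra. It lies in $C_V((12)) = \mathfrak{k} \oplus \mathfrak{e}_7$, and the projection to $\mathfrak{k}$ sends $x^{(6)}$ to $x$. Hence $x \mapsto x^{(6)}$ is an isomorphism of Lie algebras.

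\smallskip
\emph{Step 3. A principal subalgebra of $\mathfrak{g}_2$.}
The reductive algebra $C_V(\Sym_4)$ contains $\mathfrak{a}$ and $\mathfrak{k}_{56}$. The latter has Dynkin index $1$ in $V$, so it lies in a simple ideal $\mathfrak{m}$, which also has index $1$. As $(56) \in K_{56}$ acts trivially on the complementary ideal, $x^{(6)}-x^{(5)} \in \mathfrak{m}$. Let $\pi(x)$ be the projection of $x^{(6)}$ to $\mathfrak{m}$. Then $\pi$ is a homomorphism, and we have an orthogonal decomposition
\[
\pi(x) = -2x_{56}+\tfrac{1}{2}\big(x^{(6)}-x^{(5)}\big)+z(x),
\]
where $z(x)$ is fixed by $(56)$. Therefore
\[
|\pi(x)|^2 = (4+24)|x|^2+|z(x)|^2,
\]
so $\pi$ has index at least $28$. Since $\dim \mathfrak{m} \leqs 19$, the type of $\mathfrak{m}$ is $A_1$, $A_2$, $B_2$, $A_3$ or $G_2$. The largest index of a subalgebra $\mathfrak{su}_2$ is $1$, $4$, $10$, $10$ or $28$ respectively, and only the principal subalgebra attains it. So $\mathfrak{m} = \mathfrak{g}_2$, the map $\pi$ is principal, and $z=0$.

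\smallskip
\emph{Step 4. The icosahedron.}
Consider the $7$-dimensional real module for $G_2 = \exp \mathfrak{m}$, on which $\pi(\mathfrak{k})$ acts irreducibly. The fixed space $W$ of $(56)$ has dimension $3$ and is annihilated by $\mathfrak{k}_{56}$. The element $x^{(6)}-x^{(5)}$ is negated by $(56)$, so it maps $W$ into $W^{\perp}$. Thus $\pi(\mathfrak{k})W \perp W$.

Identify the module with the harmonic cubics on $\mathbb{R}^3$. By \cite[Proposition 4]{Hit}, a $3$-dimensional subspace $W$ with $\mathfrak{so}_3W \perp W$ is spanned by the zonal harmonics at the vertices of a regular icosahedron. So $W$ is invariant under a subgroup $\Alt_5$ of the principal ${\rm SO}_3$, and this $\Alt_5$ commutes with $(56)$. The group $\exp \mathfrak{a}$ centralizes $\Sym_5$ and acts on $G_2$ through this ${\rm SO}_3$. The preimage of $\Alt_5$ in $\exp \mathfrak{a}$ is therefore a group of even order centralizing $\Sym_6$, as required.
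\end{proof}

\section{The remaining subgroups}\label{s:C}

\begin{prop}\label{p:C1}
Let $H \in \mathcal{S}$ have socle $S$. Then $(S,p)$ is neither $(\LL_2(7),3)$ nor $(\LL_2(11),5)$. If $(H_0,p) = ({\rm PGL}_2(13),7)$, then every involution in $H_0$ has type $D_8$.
\end{prop}

\begin{proof}
We apply Lemma \ref{l:gos}, with the bounds from Lemma \ref{l:dim}. If $(s,p) = (7,3)$, then $c(a)+c(b) \geqs 83+60$, whereas $c(U) \geqs 35$ gives $2n \leqs 142$. If $(s,p) = (11,5)$, then $c(a)+c(b) \geqs 50+40$. Here $c(U) \geqs 22$, and $248-c(U) = 5n$ is even because it counts a symmetric set of roots. So $2n \leqs 88$. Both cases are impossible.

If $(s,p) = (13,7)$, then $c(b) \geqs 36$ and $c(U) \geqs 19$, so $n \leqs 38$ and $c(a) \leqs 40$. Inner involutions of $A_2$, $E_6$, $D_7$ and $E_7$ have centralizers of dimension at least $4$, $38$, $43$ and $63$. By considering $a^3$ in $C_{\bG}(a^2)$, we deduce that $a^2$ has type $A_8$. In the dihedral group $N_{H_0}(\la a \ra)$ of order $24$, the element $a^2$ is a product of two involutions from either $H_0$-class. Now apply Lemma \ref{l:d4}.
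\end{proof}

\begin{prop}\label{p:C2}
If $p=13$, $H \in \mathcal{S}$ and $H_0 = \LL_3(3).2$, then every involution in $H_0$ has type $D_8$.
\end{prop}

\begin{proof}
We use the information in \cite{Atlas,ModAtlas}. The involutions in $S$ and in $H_0 \setminus S$ form the classes \texttt{2A} and \texttt{2B}. The centralizer of a \texttt{2B}-element is $2 \times \Sym_4$, where $\Sym_4<S$ meets \texttt{3B} and \texttt{4A}. So elements of \texttt{3B} and \texttt{4A} are products of two involutions from either class.

Suppose \texttt{2B} has type $A_1E_7$. The character table shows that there are $x \in \texttt{2B}$ and $y \in \texttt{3B}$ with $|xy|=8$; only the characters of degree $1$ and $13$ contribute to this structure constant. The maximal subgroups of $H_0$ other than $S$ are $3^{1+2}{:}{\rm D}_8$, $13{:}6$, $2 \times \Sym_4$ and ${\rm GL}_2(3){:}2$. The first three have no element of order $8$, and the last does not meet \texttt{3B}. So $H_0 = \la x,y \ra$. But Lemmas \ref{l:dim} and \ref{l:d4} give $c(x)+c(y)+c(xy) \geqs 136+86+30$, contrary to \eqref{e:scott}.

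Now suppose \texttt{2A} has type $A_1E_7$. For a Brauer character $\varphi$ of $S$, set
\[
\ell(\varphi) = \varphi(1)-6\varphi(\texttt{2A})-16\varphi(\texttt{3B})-8\varphi(\texttt{4A}).
\]
Lemma \ref{l:d4} and Table \ref{tab:1} give $\ell(\chi) \leqs 248-144-80-32<0$. The irreducible Brauer characters have the following values:
\[
\begin{array}{l|rrrrrrr}
\varphi & 1 & 11 & 13 & 16 & 26_a & 26_{b,c} & 39 \\ \hline
\texttt{2A} & 1 & 3 & -3 & 0 & 2 & -2 & -1 \\
\texttt{3B} & 1 & -1 & 1 & 1 & -1 & -1 & 0 \\
\texttt{4A} & 1 & -1 & 1 & 0 & 2 & 0 & -1 \\ \hline
\ell(\varphi) & -29 & 17 & 7 & 0 & 14 & 54 & 53
\end{array}
\]
Let $m_1$ and $m_{11}$ be the multiplicities of $1$ and $11$ in $V$. To reach a contradiction, it suffices to show that $m_{11} \geqs 2m_1$. The argument is a variant of the fixed point criteria in \cite{CrPSL,Litt}.

The projective cover $P$ of the trivial module is uniserial with factors $1$, $11$, $1$, and $\dim {\rm Hom}(P,V) = m_1$. As $c(S)=0$, each nonzero map $P \to V$ has image $P/{\rm soc}\,P$. Let $W$ be the sum of these images. All simple quotients of $W$ are trivial, and ${\rm rad}\,W$ is a direct sum of $m$ copies of $11$, say. Restriction embeds ${\rm Hom}(P,V)$ in ${\rm Hom}(11,{\rm rad}\,W)$, so $m \geqs m_1$. All simple submodules of $V/W^{\perp} \cong W^*$ are trivial, so ${\rm rad}\,W \leqs W^{\perp}$. Thus both $W^{\perp}$ and $V/W^{\perp}$ have at least $m$ factors $11$, as required.
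\end{proof}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
Let $T = E_8(q)$ and $H \in \mathcal{S}$. The list of subgroups of odd index in \cite[Section 2.6]{BK} shows that $|\Omega|$ is even. So if $T$ has no fixed-point-free involution, then $p$ is odd, $H_0$ contains an involution of type $A_1E_7$, and one of (A), (B), (C) holds. Proposition \ref{p:A} excludes (A). It also excludes (B) when $p=3$, since $\Alt_6 \cong \LL_2(9)$. Propositions \ref{p:B}, \ref{p:C1} and \ref{p:C2} exclude the other cases. This proves Theorem \ref{t:1}, and Theorem \ref{t:2} follows by combining it with \cite[Theorem 3(i),(ii)]{BK}.
\end{proof}

\section{Odd primes}\label{s:odd}

Let $r$ be an odd prime dividing $|T|$, and if $r \ne p$ let $d$ be the order of $q$ modulo $r$. Write $\kappa(Y)$ for the number of classes of subgroups of order $r$ in a finite group $Y$. If $T$ is $r$-elusive, then $\kappa(H_0) \geqs \kappa(T)$.

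\begin{lem}\label{l:kappa}
The following hold.
\begin{itemize}
\item[{\rm (i)}] If $r=p$, then $\kappa(T) \geqs 5$. If $r \ne p$ and $d \leqs 2$, then $\kappa(T) \geqs 4$.
\item[{\rm (ii)}] If $(r,d) = (5,4)$, then $T$ has two classes of elements of order $5$, of types $A_4^2$ and $D_6T_2$. For any $5$-subgroup $P$, the elements of order $5$ in $P' \cap Z(P)$ have type $A_4^2$.
\item[{\rm (iii)}] We have $\kappa(T)=1$ if and only if $r \ne p$ and \eqref{e:d} holds.
\end{itemize}
\end{lem}

\begin{proof}
The unipotent classes $A_1$, $A_1^2$, $A_1^3$, $A_1^4$ and $A_2$ meet $T$, have distinct dimensions, and consist of elements of order $p$ when $p$ is odd. If $d \leqs 2$, then a torus $(q \mp 1)^8$ of $T$ meets every $\bG$-class of elements of order $r$. At least four types occur: see Table \ref{tab:1} for $r \leqs 5$, while for $r \geqs 7$ every maximal Levi subgroup occurs. This proves (i).

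In (ii), the $\sigma$-stable classes are the rational ones, and each gives one $T$-class because centralizers are connected. An element of $P' \cap Z(P)$ is central in the derived subgroup of its centralizer, and the center of $D_6$ is a $2$-group.

For (iii) we may now assume $r \geqs 7$ and $d \geqs 3$. A Sylow $r$-subgroup of $T$ is then homocyclic, of rank $k$ say. Its fusion is controlled by a reflection group $W_d \leqs {\rm GL}_k(r)$ of order prime to $r$ (see \cite{BMM}), so $\kappa(T)$ is the number of $W_d$-orbits on the lines of $\F_r^k$. We have $k=1$ precisely for the first list of values in \eqref{e:d}. Otherwise, in Shephard--Todd notation, the root lines of the reflections in $W_d$ form orbits of the following lengths:
\[
\begin{array}{l|ccccc}
d & 3,6 & 4 & 5,10 & 8 & 12 \\ \hline
k & 4 & 4 & 2 & 2 & 2 \\
W_d & G_{32} & G_{31} & G_{16} & G_9 & G_{10} \\
\mbox{Lengths} & 40 & 60 & 12 & 6,12 & 6,8
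\end{array}
\]
There are $(r^k-1)/(r-1)$ lines in total. So in these cases $W_d$ is transitive on lines exactly when $d \in \{5,10\}$ and $r=11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Theorem \ref{t:1} we may assume $r$ is odd. If $\kappa(T)=1$, then $T$ is $r$-elusive precisely when $r$ divides $|H_0|$. So by Lemma \ref{l:kappa}(iii), it remains to derive a contradiction when $T$ is $r$-elusive and $\kappa(T) \geqs 2$.

The candidates for the socle $S$ come from \cite{CrAlt,CrMed,LS98,LS99,Litt} and are collected in \cite[Sections 2.6 and 9]{BK}. In view of Proposition \ref{p:A}, $S$ is one of the following:
\begin{itemize}
\item $\Alt_6$, $\Alt_7$, ${\rm M}_{11}$, ${\rm Th}$, $\LL_3(3)$, $\LL_3(5)$, ${\rm U}_3(3)$, ${\rm U}_4(2)$, ${}^2B_2(8)$, ${}^2F_4(2)'$, ${}^3D_4(2)$ with $p \ne 2$, or ${}^2B_2(32)$ with $p=5$;
\item $\LL_2(s)$ with $p \nmid s$ and $s \in \{7,8,11,13,16,17,19,25,29,31,32,41,49,61\}$;
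\item for $p=2$ only, ${\rm J}_3$, $\LL_4(5)$, ${\rm PSp}_4(5)$, $\LL_3(4)$, ${\rm U}_3(4)$, ${\rm U}_3(8)$ or $\LL_2(2^e)$ with $e \leqs 10$.
\end{itemize}
We read off the following from \cite{Atlas} and the structure of $\LL_2(s)$, recalling that $p$ is odd if $r \leqs 5$.
\begin{itemize}
\item If $r \geqs 11$, then $\kappa(H_0) \leqs 1$.
\item If $r=7$, then $\kappa(H_0) \leqs 2$, with equality only for $S = \LL_2(49)$ or ${}^3D_4(2)$.
\item If $r=5$, then $\kappa(H_0) \leqs 2$, with equality only for $S = \LL_2(25)$, $\LL_3(5)$ or ${}^2B_2(32)$.
\item If $r=3$, then $\kappa(H_0) \leqs 4$, with equality only for $H_0 = {}^3D_4(2).3$.
\end{itemize}
By Lemma \ref{l:kappa}(i) we have $r \ne p$, which rules out ${}^2B_2(32)$, and $d \geqs 3$ if $r \geqs 5$. Now $H_0$ meets every class of elements of order $r$ in $T$. So it contains an element $g$ of order $r$ of type $E_7T_1$ if $r=3$, and of type $D_6T_2$ if $r=5$. If $r=7$, then we take $g$ in a subsystem subgroup ${\rm SL}_3(q)$ or ${\rm SU}_3(q)$, so that $c(g) \geqs 80$.

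\smallskip
\emph{Case 1. $S = \LL_2(r^2)$ with $r = 5$ or $7$.}
We use the notation of Lemma \ref{l:gos}. The $r+1$ subgroups $U_i$ of order $r$ in $U$ are equally divided between two $S$-classes, and $\sum_i c(U_i) = 248+r\,c(U)$. If $r=5$, then this sum is at least $3 \cdot 68+3 \cdot 48$. So $c(U) \geqs 20$ and $2n \leqs 38$, while $c(a)+c(b) \geqs 20+19$. If $r=7$, then the sum is at least $4 \cdot 80+4 \cdot 35$. So $c(U) \geqs 31$ and $2n \leqs 18$, while $c(a)+c(b) \geqs 10+10$. Both contradict Lemma \ref{l:gos}.

\smallskip
\emph{Case 2. $S = \LL_3(5)$ with $r=5$.}
Let $P = 5^{1+2}$ be a Sylow $5$-subgroup of $S$, with center $\la z \ra$. By Lemma \ref{l:kappa}(ii), the transvection $z$ has type $A_4^2$. So $g$ lies in the other class, which consists of the regular unipotent elements.

Each $x \in P \setminus \la z \ra$ is conjugate to every $xz^i$, so $\chi(x)$ is its trace on $C_V(z) = \mathfrak{sl}_5 \oplus \mathfrak{sl}_5$. The preimage of $P$ in ${\rm SL}_5 \times {\rm SL}_5$ has nonabelian image in at least one factor, say the first. There each such $x$ is conjugate to a nontrivial scalar multiple of itself, so it has trace $-1$ on the first summand. Hence $\chi(x)=23$ if and only if $x$ acts trivially on the second summand. The regular unipotent elements of $P$ generate $P$, so $\chi(x)=23$ for all $x \in P \setminus \la z \ra$. But this set contains transvections, a contradiction.

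\smallskip
\emph{Case 3. $S = {}^3D_4(2)$ with $r = 3$ or $7$.}
It is shown in \cite[Section 9]{BK} that all involutions of $S$ have type $D_8$. By \cite{ModAtlas}, the nontrivial irreducible Brauer characters $\varphi$ of degree at most $248$ have degrees $26$ (or $25$ if $p=3$), $52$ and $196$. The corresponding values of $\varphi(1)-\varphi(\texttt{2B})$ are $24$, $56$ and $200$. Their multiplicities in $V$ therefore satisfy
\[
24m_1+56m_2+200m_3 = 256.
\]
The solution $(6,2,0)$ has dimension greater than $248$, and the only other solution is $(0,1,1)$. So $\chi$ restricts to $S$ as the sum of the reductions of the ordinary characters of degrees $52$ and $196$. The values of these characters and their extensions in \cite{Atlas} show that $c(g)=38$ if $r=7$, and that $\chi(g) \ne 77$ if $r=3$. This final contradiction completes the proof.
\end{proof}

\begin{ex}\label{ex:5}
By \cite{PS}, $T = E_8(2)$ has a maximal subgroup $H = {\rm PGSp}_4(5)$ in $\mathcal{S}$. A Sylow $5$-subgroup $P$ of $H$ has order $5^4$, while $5^5$ divides $|T|$, so $5$ divides the index. Since $P$ is nonabelian, it contains an element of type $A_4^2$ by Lemma \ref{l:kappa}(ii). Now $P$ has exponent $5$. If all of its nontrivial elements had type $A_4^2$, then $625\,c(P) = 248-2 \cdot 624$ would be negative. So $H$ meets both classes of elements of order $5$, and $T$ is $5$-elusive on the cosets of $H$, although \eqref{e:d} fails.
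\end{ex}

\begin{thebibliography}{99}\small

\bibitem{Bon} C. Bonnaf\'e, \emph{Representations of ${\rm SL}_2(\F_q)$}, Springer, 2011.

\bibitem{Bor} A.V. Borovik, \emph{The structure of finite subgroups of simple algebraic groups}, Algebra and Logic \textbf{28} (1989).

\bibitem{BMM} M. Brou\'e, G. Malle and J. Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque \textbf{212} (1993).

\bibitem{BFL} T.C. Burness, T. Feng and J. Lu, \emph{Primitive flag-transitive generalized quadrangles}, arXiv:2610.38819.

\bibitem{BG} T.C. Burness and M. Giudici, \emph{Classical groups, derangements and primes}, Cambridge University Press, 2016.

\bibitem{BG2} T.C. Burness and M. Giudici, \emph{Locally elusive classical groups}, Israel J. Math. \textbf{225} (2018).

\bibitem{BGW} T.C. Burness, M. Giudici and R.A. Wilson, \emph{Prime order derangements in primitive permutation groups}, J. Algebra \textbf{341} (2011).

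\bibitem{BK} T.C. Burness and M. Korhonen, \emph{On fixed-point-free involutions in actions of finite exceptional groups of Lie type}, arXiv:2503.03423.

\bibitem{CG} A.M. Cohen and R.L. Griess, \emph{On finite simple subgroups of the complex Lie group of type $E_8$}, Proc. Sympos. Pure Math. \textbf{47} (1987).

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CrAlt} D.A. Craven, \emph{Alternating subgroups of exceptional groups of Lie type}, Proc. Lond. Math. Soc. \textbf{115} (2017).

\bibitem{CrPSL} D.A. Craven, \emph{Maximal ${\rm PSL}_2$ subgroups of exceptional groups of Lie type}, Mem. Amer. Math. Soc. \textbf{276} (2022).

\bibitem{CrMed} D.A. Craven, \emph{On medium-rank Lie primitive and maximal subgroups of exceptional groups of Lie type}, Mem. Amer. Math. Soc. \textbf{288} (2023).

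\bibitem{CST} D.A. Craven, D.I. Stewart and A.R. Thomas, \emph{A new maximal subgroup of $E_8$ in characteristic $3$}, Proc. Amer. Math. Soc. \textbf{150} (2022).

\bibitem{FKS} B. Fein, W.M. Kantor and M. Schacher, \emph{Relative Brauer groups II}, J. Reine Angew. Math. \textbf{328} (1981).

\bibitem{GR} R.L. Griess and A.J.E. Ryba, \emph{Embeddings of ${\rm PGL}_2(31)$ and ${\rm SL}_2(32)$ in $E_8(\mathbb{C})$}, with appendices by M. Larsen and J.-P. Serre, Duke Math. J. \textbf{94} (1998).

\bibitem{Hit} N. Hitchin, \emph{Spherical harmonics and the icosahedron}, CRM Proc. Lecture Notes \textbf{47} (2009); arXiv:0706.0088.

\bibitem{ModAtlas} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.

\bibitem{Kempf} G.R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem{LMS} M.W. Liebeck, B.M.S. Martin and A. Shalev, \emph{On conjugacy classes of maximal subgroups of finite simple groups, and a related zeta function}, Duke Math. J. \textbf{128} (2005).

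\bibitem{LS90} M.W. Liebeck and G.M. Seitz, \emph{Maximal subgroups of exceptional groups of Lie type, finite and algebraic}, Geom. Dedicata \textbf{35} (1990).

\bibitem{LS98} M.W. Liebeck and G.M. Seitz, \emph{On the subgroup structure of exceptional groups of Lie type}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem{LS99} M.W. Liebeck and G.M. Seitz, \emph{On finite subgroups of exceptional algebraic groups}, J. Reine Angew. Math. \textbf{515} (1999).

\bibitem{LS03} M.W. Liebeck and G.M. Seitz, \emph{Variations on a theme of Steinberg}, J. Algebra \textbf{260} (2003).

\bibitem{LS04} M.W. Liebeck and G.M. Seitz, \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{169} (2004).

\bibitem{Litt} A.J. Litterick, \emph{On non-generic finite subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{253} (2018).

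\bibitem{MU} S. Mukai and H. Umemura, \emph{Minimal rational threefolds}, Lecture Notes in Math. \textbf{1016} (1983).

\bibitem{PS} C. Parker and J. Saxl, \emph{Two maximal subgroups of $E_8(2)$}, Israel J. Math. \textbf{153} (2006).

\bibitem{RR} M.S. Raghunathan and A. Ramanathan, \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. \textbf{93} (1984).

\bibitem{Ray} M. Raynaud, \emph{Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes}, S\'eminaire Bourbaki, Exp. 286 (1965).

\bibitem{Ree} M. Reeder, \emph{Thomae's function on a Lie group}, arXiv:2108.00235.

\bibitem{Rich} R.W. Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. \textbf{66} (1982).

\bibitem{Row} P. Rowley, \emph{Finite groups admitting a fixed-point-free automorphism group}, J. Algebra \textbf{174} (1995).

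\bibitem{Scott} L.L. Scott, \emph{Matrices and cohomology}, Ann. of Math. \textbf{105} (1977).

\bibitem{ST} G.M. Seitz and D.M. Testerman, \emph{Extending morphisms from finite to algebraic groups}, J. Algebra \textbf{131} (1990).

\bibitem{Spr} T.A. Springer, \emph{The classification of involutions of simple algebraic groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987).

\end{thebibliography}

\end{document}
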